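# Trading at market indifference prices with general utilities and general filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the price impact model of Bank and Kramkov, a large investor trades with finitely many market makers at prices that leave their expected utilities unchanged. The model is defined by induction for finitely many trades, and Bank and Kramkov asked whether it has a continuous-time limit. The known answers need a Brownian setting and additional smoothness. They rule out explosion only for exponential utilities or Malliavin differentiable payoffs. We show that the limit exists in every filtration and for all $C^2$ utilities with risk aversion bounded away from zero and infinity. Namely, each locally bounded predictable strategy generates a unique, non-exploding process of expected utilities, which depends continuously on the strategy. The only further assumption is an exponential moment condition, whose critical exponent is shown to be sharp. The proof also yields pathwise uniqueness for equations driven by conditional distributions with $C^1$ coefficients, a property that fails for Lipschitz coefficients.

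## 1. Introduction

*Trading at market indifference prices*, as introduced by Bank and Kramkov [4, 5], describes price impact in terms of the preferences of those who supply liquidity. There are $M$ market makers with utility functions $u_1,\dots,u_M$ and total endowment $\Sigma_0$, and $J$ securities with payoff vector $\psi$. After they have taken over $q$ securities and the cash amount $x$ from a large investor, the market makers hold
$$\Sigma_0+x+q\cdot\psi .$$
They share this position in a Pareto optimal way, and competition fixes $x$ so that no trade changes their conditional expected utilities. For a simple strategy $Q$, these rules determine a cash balance process $X$.

The passage to continuous trading is the analogue of the construction of the stochastic integral. It is formulated in [5], for a general filtration, as two questions. Here, ucp stands for uniform convergence in probability.

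- *Question 2.9 of [5].* If simple strategies converge in ucp to a simple strategy, do the cash balances converge in ucp to that of the limit?
- *Question 2.10 of [5].* If simple strategies converge in ucp to a predictable process, do the cash balances have a ucp limit?

Bank and Kramkov treat these questions in a Brownian setting by means of a stochastic differential equation for the expected utilities. They impose regularity on its implicitly defined coefficient, and the solution is at first only defined up to an explosion time. The strongest results in terms of the model primitives that we know of are the three theorems of [3], all in that setting.

- Theorem 3.1 gives a unique maximal *local* solution if the risk aversions have more than $(M+J)/2$ bounded derivatives.
- Theorem 3.2 gives a global solution for exponential utilities.
- Theorem 3.3 gives a global solution if the risk aversions have a bounded derivative, $\Sigma_0$ and $\psi$ are Malliavin differentiable, and an exponential moment condition holds.

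Later work on the model and its relatives uses discrete time (Bank and Gökay [7]) or cash-invariant preferences (Anthropelos et al. [1], Fukasawa and Stadje [12]). Thus, even for smooth utilities and bounded payoffs in a Brownian filtration, the absence of explosion does not seem to be known.

In the present article, we answer both questions in the affirmative for an arbitrary filtration and without additional smoothness (Theorem 2.3). We assume that $\Sigma_0^-$ has an exponential moment, jointly with $\psi$, of an order above an explicit bound $\kappa$ on the aggregate risk aversion. Some condition of this kind is needed. In Example 4.1, all moments of order below $\kappa$ are finite, and the answer to Question 2.10 is negative.

The main observation is that all relevant martingales are integrals against one object, the conditional distribution of $(\Sigma_0,\psi)$. At resolution $2^{-n}$, this vector carries only $O(n)$ bits of information, which bounds the quadratic variation available to any strategy. This excludes explosion. The continuity of the risk aversions improves the relevant bound to $o(n)$, and this yields uniqueness.

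Section 2 sets up the model and states the main result. Section 3 develops the integration theory and relates it to earlier work. Section 4 contains two counterexamples. The main result is proved in Section 5, and the proofs of the auxiliary statements are collected in Section 6.

## 2. Problem formulation and main result

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},P)$ satisfy the usual conditions, with $\mathcal F=\mathcal F_T$ and $\mathcal F_0$ trivial. Stochastic integrals and brackets start at zero, and left limits at time zero are the initial values. For a vector-valued martingale $N$, we write $[N]$ for the sum of the brackets of its components. The notation $dA\le dA'$ means that $A'-A$ is nondecreasing. A process is *locally bounded* if it is bounded on each $[0,\tau_k]$ for increasing stopping times with $P[\tau_k=T]\to1$.

As in [5], the utility functions $u_m\in C^2(\mathbb R)$ satisfy, for some $c\ge1$,
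$$u_m'>0,\qquad u_m(\infty)=0,\qquad \frac1c\le a_m:=-\frac{u_m''}{u_m'}\le c. \tag{2.1}$$
We put
$$\kappa:=\Big(\sum_{m=1}^M\frac1{\sup a_m}\Big)^{-1}\le\frac cM. \tag{2.2}$$
The initial allocation $\beta_0=(\beta_0^m)$ is Pareto optimal with sum $\Sigma_0$, and $U_0^m:=E[u_m(\beta_0^m)]\in(-\infty,0)$. Our integrability assumption is that, for some $\gamma>\kappa$,
$$E\big[\exp(\gamma\Sigma_0^-+p|\psi|)\big]<\infty\quad\text{for all }p>0. \tag{2.3}$$

A *strategy* is a locally bounded predictable $\mathbb R^J$-valued process $Q$ with $Q_0=0$. It is *simple* if
$$Q=\sum_{n=1}^{n_*}q_n1_{(\tau_{n-1},\tau_n]} \tag{2.4}$$
with stopping times $0=\tau_0\le\dots\le\tau_{n_*}=T$ and $\mathcal F_{\tau_{n-1}}$-measurable $q_n$. Theorem 2.7 of [5] applies whenever each total endowment $\Sigma_0+x+q\cdot\psi$ has an allocation with finite expected utilities, which is implied by (2.3). It states that there are unique $\mathcal F_{\tau_{n-1}}$-measurable cash amounts $x_n$ and unique allocations $\beta_n$ of $\Sigma_0+x_n+q_n\cdot\psi$, Pareto optimal given $\mathcal F_{\tau_{n-1}}$, such that
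$$E[u_m(\beta_n^m)\mid\mathcal F_{\tau_{n-1}}]=E[u_m(\beta_{n-1}^m)\mid\mathcal F_{\tau_{n-1}}]\quad\text{for all }m,n. \tag{2.5}$$
The cash balance of $Q$ is $\sum_nx_n1_{(\tau_{n-1},\tau_n]}$.

We parametrize allocations by logarithmic Pareto weights $\theta\in\mathbb R^M$. Let $h_m$ be the inverse of the $C^1$ bijection $-\log u_m'$ of $\mathbb R$, and let $\mathbf 1=(1,\dots,1)$. Put $x(\theta):=\sum_mh_m(\theta^m)$, and define $\ell(\theta,y)$ for $y\in\mathbb R$ by
$$x\big(\theta+\ell(\theta,y)\mathbf 1\big)=x(\theta)+y.$$
The numbers $\pi^m(\theta,y):=h_m(\theta^m+\ell(\theta,y))$ add up to $x(\theta)+y$. Since $e^{\theta^m}u_m'(\pi^m)=e^{-\ell}$ does not depend on $m$, they maximize $\sum_me^{\theta^m}u_m$ under this constraint. With $f^m:=u_m(\pi^m)$, the field of expected utilities is
$$\Phi_t(\theta,q):=E\big[f(\theta,\Sigma_0+q\cdot\psi)\mid\mathcal F_t\big]. \tag{2.6}$$
For a predictable process $\alpha=(\theta,q)$ with finitely many values $\alpha_j$, we set
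$$\int_0^t\Phi(ds,\alpha_s):=\sum_j\int_0^t1_{\{\alpha_s=\alpha_j\}}\,d\Phi_s(\alpha_j). \tag{2.7}$$

**Proposition 2.1.** *Assume (2.1) and (2.3).*

*(i) The field $\Phi$ has a version that is continuous in $(\theta,q)$ and càdlàg in $t$, locally uniformly in $(\theta,q)$. For this version, (2.6) extends to stopping times $\tau$ and $\mathcal F_\tau$-measurable arguments. Almost surely, for all $t$ and $q$, the maps $\Phi_t(\cdot,q)$ and $\Phi_{t-}(\cdot,q)$ are homeomorphisms from $\mathbb R^M$ onto $(-\infty,0)^M$.*

*(ii) The integral (2.7) has a unique extension to locally bounded predictable $\alpha$ with the following property: the integrals converge in ucp whenever $\alpha^n\to\alpha$ pointwise and $\sup_n|\alpha^n|$ is locally bounded. All these integrals are local martingales.*

Part (i) is essentially known from [6]. Our proof also provides uniform estimates that we need later. We denote the inverse maps by $\Theta_t(\cdot,q)$ and $\Theta_{t-}(\cdot,q)$.

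**Definition 2.2.** A *utility process* for a strategy $Q$ is an adapted càdlàg process $U$ such that $U$ and $U_-$ take values in $(-\infty,0)^M$ and
$$U_t=U_0+\int_0^t\Phi\big(ds,(\theta_s,Q_s)\big),\qquad\text{where }\theta_s:=\Theta_{s-}(U_{s-},Q_s). \tag{2.8}$$
The associated *cash balance* is $X_t:=x(\theta_t)$, and the investor's *gain* upon liquidation is $\Gamma_t:=-x(\Theta_t(U_t,0))$. A utility process on a stochastic interval $[0,\tau]$ is defined in the same way.

The process $\theta$ is predictable, and it is locally bounded by (5.3) below. Hence the integral in (2.8) is defined. We can now state our main theorem, which is proved in Section 5.

**Theorem 2.3.** *Assume (2.1), and (2.3) for some $\gamma>\kappa$.*

*(i) Every strategy $Q$ has a unique utility process $U$ on $[0,T]$, and every utility process on an interval $[0,\tau]$ is a restriction of $U$. The process $U$ is a local martingale with $U_t=\Phi_t(\theta_t,Q_t)$. For simple $Q$, the process $X$ is the cash balance given by (2.5).*

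*(ii) If strategies $Q^n$ converge pointwise to $Q$ and $\sup_n|Q^n|$ is locally bounded, then $U^n\to U$ and $\Gamma^n\to\Gamma$ in ucp. If in addition $Q^n\to Q$ in ucp, then $X^n\to X$ in ucp.*

*(iii) If simple strategies $Q^n$ converge in ucp to a process $Q$, then $Q$ is a strategy and $X^n\to X$ in ucp. Thus, Questions 2.9 and 2.10 of [5] have affirmative answers.*

**Remark 2.4.** Suppose, as in [3], that all local martingales are stochastic integrals with respect to a Brownian motion $W$. We show in Section 6 that $d\Phi_t(\alpha)=H_t(\alpha)\,dW_t$ for a field $H$ that is automatically continuous in $\alpha$. Moreover, (2.8) becomes
$$dU_t=H_t\big(\Theta_t(U_t,Q_t),Q_t\big)\,dW_t,$$
which is equation (10) of [3]. Theorem 3.3 of [3] assumes (2.3) with $\gamma=2c/M>\kappa$, and so it is contained in Theorem 2.3. The local Theorem 3.1 of [3] needs less integrability than (2.3), but its solutions can explode by Example 4.1.

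**Remark 2.5.** We do not decide the borderline case $\gamma=\kappa$ for general utilities. For exponential utilities, one has $\ell(\theta,y)=\kappa y$. The proof then applies with the weight $G(y)=\exp(-\kappa y_0+(\kappa b+1)|y'|)$ and the variable $\xi=\chi(\psi)$ in Section 5. In that case, it suffices that $E[\exp(-\kappa\Sigma_0+p|\psi|)]<\infty$ for all $p$, as in Theorem 3.2 of [3].

## 3. Integration against conditional distributions

This section is independent of the financial model, and $\mathcal F_0$ need not be trivial here. Let $\xi$ be a random variable with values in $K=[-1,1]^d$. Since $C(K)$ is separable, the conditional distributions of $\xi$ given $\mathcal F_t$ have a version $\nu_t$ that is càdlàg for the weak topology. We write $\nu_t(\varphi)=\int\varphi\,d\nu_t$.

Let $\mathcal P_k$ be the dyadic partition of $K$ into $2^{dk}$ cubes. For a cube $I$, let $z_I$ be its center and $p^I$ the càdlàg martingale $P[\xi\in I\mid\mathcal F_t]$. The three auxiliary results below are proved in Section 6.

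**Lemma 3.1 (Entropy bound).** *For each $k\ge1$, there is a nondecreasing adapted càdlàg process $V^k$ with $V_0^k=0$ and $E[V_T^k]\le12\,dk\log2$ such that, for all bounded predictable processes $\varphi^I$,*
$$d\Big[\sum_{I\in\mathcal P_k}\int\varphi^I\,dp^I\Big]\le\max_{I\in\mathcal P_k}|\varphi^I|^2\,dV^k .$$

We set $A:=\sum_{k\ge1}2^{-k}V^k$. Then $\lambda(\Lambda):=E\int_0^T1_\Lambda\,dA$ is a finite measure on the predictable $\sigma$-field.

**Proposition 3.2.** *Let $D$ be a compact convex subset of a Euclidean space and $g:D\times K\to\mathbb R$ a Lipschitz function. Write $g(\alpha)=g(\alpha,\cdot)$. To every predictable $D$-valued process $\alpha$, one can associate a square-integrable martingale $N(\alpha)$, starting at zero, with the following properties.*

*(i) $d[N(\alpha)]\le C\operatorname{Lip}(g(\alpha_t))^2\,dA$, where $C$ depends only on $d$.*

*(ii) There are nondecreasing processes $B^n$, starting at zero, with $dB^n\le C_n\,dA$ and $E[B_T^n]=O(n)$ such that, for all $\alpha,\alpha'$ and $n\ge1$,*
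$$d[N(\alpha)-N(\alpha')]\le\big(|\alpha-\alpha'|^2+2^{-n}\big)\,dB^n. \tag{3.1}$$
*If $\partial_\alpha g$ exists and is continuous on $D\times K$, then one can achieve $E[B_T^n]=o(n)$.*

*(iii) If $\alpha^j\to\alpha$ $\lambda$-a.e., then $E[N(\alpha^j)-N(\alpha)]_T\to0$.*

*(iv) If $\alpha$ has finitely many values $\alpha_j$, then $N(\alpha)=\sum_j\int1_{\{\alpha=\alpha_j\}}\,d\nu(g(\alpha_j))$. If $\alpha=\sum_n\alpha_n1_{(\tau_{n-1},\tau_n]}$ is simple, then $N_t(\alpha)=\sum_n(\nu_{t\wedge\tau_n}-\nu_{t\wedge\tau_{n-1}})(g(\alpha_n))$. In general,*
$$N_t(\alpha)-N_{t-}(\alpha)=(\nu_t-\nu_{t-})(g(\alpha_t)), \tag{3.2}$$
*and $N(\alpha)=N(\alpha')$ on $[0,\tau]$ whenever $\alpha=\alpha'$ on $(0,\tau]$.*

For vector-valued $g$, we integrate componentwise. The next estimate takes the place of Gronwall's lemma.

**Proposition 3.3.** *Let $\Delta$ be a square-integrable vector martingale with $\Delta_0=0$, $B$ a nondecreasing adapted càdlàg process with $B_0=0$, and $R$ a predictable process. Suppose that $d[\Delta]\le(|\Delta_-|^2+R^2+2^{-n})\,dB$ on $(0,\sigma]$ for a stopping time $\sigma$. Then, for all $\eta>0$,*
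$$P\Big[\sup_{t\le\sigma}|\Delta_t|>\eta\Big]\le\frac{E[B_T]+2^nE\int_0^\sigma R^2\,dB}{\log(1+2^n\eta^2)}.$$

### 3.1. Literature review on parameter-dependent martingales and new contribution

Nonlinear integrals such as (2.7) are studied in Kunita [13], where spatial regularity of the local characteristics is an assumption. Sznitman [15] derives such regularity from Sobolev's embedding. This costs a number of derivatives that grows with the dimension, and it is the route to Theorem 3.1 of [3]. Proposition 3.2 loses no derivatives. Instead, it uses that the parameter enters through a function of a finite-dimensional random variable.

The ingredients of our argument have well-known predecessors. Lemma 3.1 is a continuous-time relative of Neyman's entropy bound for the variation of martingales of probabilities [14]. Entropy plays a similar role in Yor's work on initial enlargements [16]. The summation over scales is Dudley's chaining [11], which was combined with information bounds in another context by Asadi et al. [2]. The logarithmic functional behind Proposition 3.3 is due to Crippa and De Lellis [10]. Champagnat and Jabin [9] use such functionals for stochastic equations. The idea of obtaining a sublogarithmic bound by splitting off a small irregular part appears in Bouchut and Crippa [8].

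As far as we know, the combination (3.1) and the following consequence are new.

**Theorem 3.4.** *Let $D\subset\mathbb R^l$ be compact and convex, and let $g:D\times K\to\mathbb R^l$ be Lipschitz with continuous $\partial_\alpha g$. For a given initial value, the equation $Y=Y_0+N(Y_-)$ has at most one adapted càdlàg $D$-valued solution.*

*Proof.* By (3.1), Proposition 3.3 applies to the difference of two solutions with $R=0$ and $B=B^n$. The numerator is $o(n)$, while the denominator grows like $n\log2$. $\square$

## 4. Examples

The first example shows that the exponent $\kappa$ in Theorem 2.3 is sharp. A single market maker is paid for insuring a sequence of ever rarer disasters. These continue to dominate her expected utility however rich she becomes.

**Example 4.1 (Explosion below the critical exponent).** Let $M=1$, $J=2$, and
$$u(x)=-\frac1{e^{x/2}+e^x}.$$
The function $s:=-u'/u$ takes values in $(1/2,1)$ and satisfies $s'=(s-1/2)(1-s)$. The risk aversion $a=s-s'/s$ therefore lies in $(3/8,1)$ and has bounded derivatives of all orders. As $a(x)\to1$ for $x\to\infty$, we have $\kappa=1$.

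Take a Brownian filtration and $t_k:=T(1-2^{-k})$. Choose events $E_k$, determined by the Brownian increments on $[t_{k-1},t_k]$, such that $\zeta:=\inf\{k\ge1:E_k\text{ occurs}\}$ satisfies $P[\zeta=k]=e^{-2k}$. Then $p_\infty:=P[\zeta=\infty]>0$. With $e_j:=(\cos\frac{\pi j}3,\sin\frac{\pi j}3)$ and a constant $x_*$ to be chosen, put
$$(\Sigma_0,\psi):=\begin{cases}\big(x_*-2\zeta,\ -\sqrt{\zeta+16}\;e_\zeta\big)&\text{if }\zeta<\infty,\\(x_*,0)&\text{if }\zeta=\infty.\end{cases}$$
Condition (2.3) holds for every $\gamma<1$. Since $|u(x)|\le e^{-x/2}$, all expected utilities are finite, so that the standing assumptions of [5] are satisfied.

Let $q_k:=16e_k/\sqrt{k+16}$ and $Q:=\sum_kq_k1_{(t_{k-1},t_k]}$. The deterministic simple strategies $Q^n:=Q1_{[0,t_n]}$ converge uniformly to $Q$. Define
$$\Psi_k(x,q):=p_\infty|u(x)|+\sum_{j\ge k}e^{-2j}\big|u\big(x-2j-\sqrt{j+16}\;q\cdot e_j\big)\big|.$$
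On $\{\zeta\ge k\}$, the $\mathcal F_{t_{k-1}}$-conditional expected utility of the position $q$ with cash $x-x_*$ equals $-\Psi_k(x,q)/P[\zeta\ge k]$. By (2.5), the cash balance on $(t_{k-1},t_k]$ is thus $x_k-x_*$ on this event, where
$$\Psi_1(x_1,q_1)=\Psi_1(x_*,0),\qquad\Psi_{k+1}(x_{k+1},q_{k+1})=\Psi_{k+1}(x_k,q_k).$$
Each $\Psi_k$ is strictly decreasing in $x$ with limit zero. We can therefore choose $x_*$ so large that $x_1\ge2$.

For $j=k+i$, one has $\frac12\sqrt{j+16}\,q_k\cdot e_j\le8\cos\frac{\pi i}3+\frac i4$. Using $|u(x)|\le\min(e^{-x},e^{-x/2})$ and separating $i\le5$ from $i\ge6$, we get
$$\Psi_{k+1}(2k,q_k)\le e^{-2k}\Big(1+\sum_{i\ge1}e^{-3i/4+8\cos(\pi i/3)}\Big)\le e^{-2k}\big(1+e^4+2e^{7/2}\big)<122\,e^{-2k}.$$
On the other hand, the term $j=k+1$ alone gives
$$\Psi_{k+1}(2k+2,q_{k+1})\ge e^{-2k-2}|u(-16)|\ge\tfrac12e^6e^{-2k}>200\,e^{-2k}.$$
Hence $x_k\ge2k$ implies $x_{k+1}\ge2k+2$. It follows that $X^n_{t_n}\ge2n-x_*$ on $\{\zeta=\infty\}$. Since each $X^n$ has bounded paths, the sequence $(X^n)$ is not Cauchy in ucp.

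Thus, the answer to Question 2.10 is negative in this model. Furthermore, $U_{t_k}\to0$ on $\{\zeta=\infty\}$, which means that the maximal local solution from Theorem 3.1 of [3] explodes at time $T$.

The second example explains why Theorem 3.4 lies outside the usual Lipschitz theory. It uses a backward recursion on the circle of Tsirelson type, cf. Yor [17].

**Example 4.2 (Lipschitz coefficients do not suffice).** Let $(\varepsilon_k)_{k\ge1}$ be independent symmetric signs and $\phi_0$ an independent uniform angle. Put $\phi_k:=\phi_{k-1}-\varepsilon_k\arccos\frac14$ modulo $2\pi$. Then $(\varepsilon_1,\dots,\varepsilon_k)$ is independent of $(\phi_k,\varepsilon_{k+1},\varepsilon_{k+2},\dots)$.

With $t_k:=2^{-k}T$, define a process in the closed unit disc $D\subset\mathbb C$ by
$$Y_0:=0,\qquad Y_t:=4^{-k}e^{i\phi_k}\ \text{ on }[t_{k+1},t_k),\ k\ge1,\qquad Y_t:=e^{i\phi_0}\ \text{ on }[t_1,T].$$
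We work in its augmented natural filtration. Then $E[\varepsilon_k\mid\mathcal F_t]=\varepsilon_k1_{\{t\ge t_k\}}$, and the jump of $Y$ at $t_k$ is $i\sqrt{15}\,\varepsilon_kY_{t_k-}$.

For $\xi:=\sum_k4^{-k}\varepsilon_k$, there are functions $r_k:[-1,1]\to[-1,1]$ with $r_k(\xi)=\varepsilon_k$ and $\operatorname{Lip}(r_k)\le2\cdot4^k$. Take a Lipschitz function $\beta$ supported in $[1/2,2]$ with $\beta(1)=1$, and set
$$g(\alpha,z):=i\sqrt{15}\,\alpha\sum_{k\ge1}\beta(4^k|\alpha|)\,r_k(z).$$
At most one summand is nonzero, and for that summand $|\alpha|$ is of order $4^{-k}$. So $g$ is Lipschitz on $D\times[-1,1]$. By Proposition 3.2(iii) and (iv), both $Y$ and the zero process solve $Y=N(Y_-)$.

## 5. Proof of Theorem 2.3

We first consider strategies bounded by a fixed constant $b$. Constants $C$ may depend on $b$ and on the model, but not on the strategy. To apply Section 3, we change the measure and compactify the state space.

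For $y=(y_0,y')\in\mathbb R\times\mathbb R^J$, put
$$G(y):=\exp\big(\gamma y_0^-+(\kappa b+1)|y'|\big),\qquad\chi(y):=\Big(\frac{y_i}{1+|y_i|}\Big)_{i=0,\dots,J}.$$
By (2.3), $w_t:=E[G(\Sigma_0,\psi)\mid\mathcal F_t]$ is a positive martingale. Let $d\tilde P:=(w_T/w_0)\,dP$. We use Section 3 under $\tilde P$ with $d=J+1$ and $\xi:=\chi(\Sigma_0,\psi)$. For $|q|\le b$, define
$$g(\theta,q,\chi(y)):=\frac{f(\theta,y_0+q\cdot y')}{G(y)},$$
and let $g:=0$ on the boundary of $K$. Bayes' formula reads
$$\Phi_t(\theta,q)=w_t\,\nu_t(g(\theta,q)). \tag{5.1}$$
For $u\in(-\infty,0)^M$, write $z(u):=(-\log(-u^m))_m$.

**Lemma 5.1.** *The derivative $\partial_{(\theta,q)}g$ is continuous on $\mathbb R^M\times\{|q|\le b\}\times K$. There is a continuous function $g_0\ge0$ on $K$, positive in the interior, such that for all $m$, $\theta$ and $|q|\le b$,*
$$g_0\le-e^{\theta^m}g^m(\theta,q)\le C,\qquad\operatorname{Lip}(g^m(\theta,q))\le Ce^{-\theta^m}. \tag{5.2}$$
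*If $\mu$ is a probability measure on $K$ with $\mu(g_0)>0$, then $Z_\mu(\theta,q):=z\big(\mu(g(\theta,q))\big)$ is a homeomorphism of $\mathbb R^M$ for each $q$, and*
$$|\theta-Z_\mu(\theta,q)|\le C\big(1+|\log\mu(g_0)|\big), \tag{5.3}$$
$$|\theta-\theta'|\le C\Big(|Z_\mu(\theta,q)-Z_\mu(\theta',q')|+\frac{|q-q'|}{\mu(g_0)}\Big). \tag{5.4}$$

The proof is given in Section 6. The $\tilde P$-martingale $\rho_t:=\nu_t(g_0)$ has a strictly positive terminal value. Hence
$$\rho_*:=\inf_{t\le T}\rho_t>0\quad\text{a.s.},$$
and the lemma applies to all $\nu_t$ and $\nu_{t-}$.

By localization, $N(\alpha)$ is defined for predictable $\alpha=(\theta,Q)$ with $\theta$ locally bounded and $|Q|\le b$. The proof of Proposition 2.1 shows that
$$\int\Phi(ds,\alpha_s)=wN(\alpha)+\int\big(\nu_{s-}(g(\alpha_s))-N_{s-}(\alpha)\big)\,dw_s. \tag{5.5}$$

We use this to rewrite (2.8) in terms of $\tilde U:=U/w$. The definition of $\theta$ says that $\nu_{t-}(g(\alpha_t))=\tilde U_{t-}$. With $R:=\tilde U-\tilde U_0-N(\alpha)$, formula (5.5) gives
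$$U-U_0-\int\Phi(ds,\alpha_s)=wR-\int R_-\,dw.$$
The right-hand side vanishes if and only if $wR$ solves the linear equation $Y=\int(Y_-/w_-)\,dw$, that is, if and only if $R=0$. Thus, on any interval $[0,\tau]$, equation (2.8) is equivalent to
$$\tilde U=\tilde U_0+N(\alpha),\qquad\alpha=(\theta,Q),\qquad\nu_{t-}(g(\alpha_t))=\tilde U_{t-}. \tag{5.6}$$
By (3.2), every solution also satisfies
$$\tilde U_t=\nu_t(g(\alpha_t)). \tag{5.7}$$
We write $Z:=z(\tilde U)$ and $Z^*:=\sup_{t\le T}|Z_t|$. The next lemma is the reason why there is no explosion.

**Lemma 5.2.** *As $R\to\infty$, $\tilde P[Z^*\ge R]\to0$ uniformly over all solutions of (5.6) on $[0,T]$ and all strategies bounded by $b$.*

*Proof.* Fix $m$ and put $L:=\int d\tilde U^m/\tilde U^m_-$. By (5.2) and (5.6), we have $|\tilde U_-^m|\ge e^{-\theta^m}\rho_-$. Proposition 3.2(i) and (5.2) give $d[\tilde U^m]\le Ce^{-2\theta^m}dA$. The factors involving $\theta$ cancel, and we obtain
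$$d[L]\le C\rho_-^{-2}\,dA.$$
By (5.2) and (5.7), the jumps of $L$ satisfy
$$1+L_t-L_{t-}=\frac{\nu_t(g^m(\alpha_t))}{\nu_{t-}(g^m(\alpha_t))}\ge\frac{\rho_t}C.$$

Fix $\delta>0$ and let $\sigma:=\inf\{t:\rho_t\le\delta\}\wedge T$. Then $\tilde E[L]_\sigma\le C\delta^{-2}$, and Doob's inequality bounds $\tilde E\sup_{t\le\sigma}L_t^2$ in the same way. On $\{\rho_*>\delta\}$, we have $\sigma=T$, and all jumps of $L$ are at least $-1+\delta/C$. In this range, $|\log(1+s)-s|\le C_\delta s^2$. Since $\tilde U^m/\tilde U_0^m$ is the stochastic exponential of $L$, it follows that
$$\sup_{t\le T}|Z_t^m-Z_0^m|\le\sup_{t\le\sigma}|L_t|+C_\delta[L]_\sigma\quad\text{on }\{\rho_*>\delta\}.$$
The expectation of the right-hand side is bounded independently of the strategy. As $\tilde P[\rho_*\le\delta]\to0$ for $\delta\downarrow0$, the assertion follows. $\square$

**Lemma 5.3.** *Let $\tilde U,\tilde U'$ solve (5.6) for strategies $Q,Q'$ bounded by $b$.*

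*(i) If both are solutions on $[0,\tau]$ and $Q=Q'$ there, then $\tilde U=\tilde U'$ on $[0,\tau]$.*

*(ii) For every $\eta>0$, there is $\delta>0$, independent of the strategies and solutions, with the following property. If both are solutions on $[0,T]$ and $\|Q-Q'\|_{L^2(\lambda)}\le\delta$, then $\tilde P[\sup_t|\tilde U_t-\tilde U_t'|>\eta]\le\eta$.*

*Proof.* In (ii), take $\tau=T$. Let $\Delta:=\tilde U-\tilde U'$ and
$$\sigma_R:=\inf\{t:\rho_t\le1/R\text{ or }|Z_t|\vee|Z_t'|\ge R\}\wedge\tau.$$
By (5.3), on $(0,\sigma_R]$ both $\alpha$ and $\alpha'$ lie in a compact convex set $D$ that depends only on $R$ and $b$. By (5.4), and since $z$ is Lipschitz on compact sets, we have there
$$|\alpha-\alpha'|^2\le C_R\big(|\Delta_-|^2+|Q-Q'|^2\big).$$
By Lemma 5.1, Proposition 3.2(ii) applies on $D$ with $\tilde E[B_T^n]=o(n)$. Now (3.1) and Proposition 3.3 yield
$$\tilde P\Big[\sup_{t\le\sigma_R}|\Delta_t|>\eta\Big]\le C_R\,\frac{\tilde E[B_T^n]+2^nC_n\,\tilde E\int_0^\tau|Q-Q'|^2\,dA}{\log(1+2^n\eta^2)}. \tag{5.8}$$
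For (i), let $n\to\infty$ and then $R\to\infty$. For (ii), use Lemma 5.2 to choose $R$ such that $\tilde P[\sigma_R<T]\le\eta/3$ for all pairs of solutions. Next choose $n$ such that the first summand in (5.8) contributes at most $\eta/3$. Finally, choose $\delta$ such that the second one does as well. $\square$

*Proof of Theorem 2.3.*

*Step 1: Simple strategies.* For $Q$ as in (2.4), define recursively
$$\theta_n:=\Theta_{\tau_{n-1}}(U_{\tau_{n-1}},q_n),\qquad U_t:=\Phi_t(\theta_n,q_n)\quad\text{on }[\tau_{n-1},\tau_n].$$
For $t\in(\tau_{n-1},\tau_n]$, we have $U_{t-}=\Phi_{t-}(\theta_n,q_n)$, and hence $\Theta_{t-}(U_{t-},Q_t)=\theta_n$. Approximate $(\theta_n,q_n)$ by finitely valued $\mathcal F_{\tau_{n-1}}$-measurable variables. By Proposition 2.1, the increments of the integral in (2.8) on $[\tau_{n-1},\tau_n]$ are then those of $\Phi(\theta_n,q_n)$. So $U$ is a utility process.

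The allocation $\beta_n:=\pi(\theta_n,\Sigma_0+q_n\cdot\psi)$ has sum $\Sigma_0+x(\theta_n)+q_n\cdot\psi$. It maximizes a weighted sum of utilities with positive $\mathcal F_{\tau_{n-1}}$-measurable weights, so it is conditionally Pareto optimal. It satisfies (2.5) by construction. By the uniqueness quoted in Section 2, $x(\theta_n)=x_n$.

*Step 2: Bounded strategies.* Let $|Q|\le b$. Since the predictable rectangles generate the predictable $\sigma$-field, there are simple strategies $Q^k$, bounded by $b$, with $Q^k\to Q$ in $L^2(\lambda)$. By Lemma 5.3(ii), the solutions $\tilde U^k$ from Step 1 form a Cauchy sequence in ucp. Along a subsequence, $Q^k\to Q$ $\lambda$-a.e., and $\tilde U^k$ converges a.s. uniformly to an adapted càdlàg process $\tilde U$.

By Lemma 5.2 and Fatou's lemma, $\liminf_k(Z^k)^*<\infty$ a.s. Hence the components of $\tilde U$ are negative and pathwise bounded away from zero. Consequently, $Z^k\to Z:=z(\tilde U)$ a.s. uniformly.

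Define $\theta$ by the last identity in (5.6). By (5.4),
$$|\theta_t^k-\theta_t|\le C\big(|Z_{t-}^k-Z_{t-}|+|Q_t^k-Q_t|/\rho_*\big), \tag{5.9}$$
so that $\alpha^k\to\alpha$ $\lambda$-a.e. The stopping times
$$\sigma_R':=\inf\{t:\rho_t\le1/R\text{ or }\sup\nolimits_k|Z_t^k|\ge R\}\wedge T$$
satisfy $\tilde P[\sigma_R'=T]\to1$. By (5.3), the processes $\alpha^k$ and $\alpha$ are uniformly bounded on $(0,\sigma_R']$. Proposition 3.2(iii) thus gives $N(\alpha^k)\to N(\alpha)$ in ucp, and $\tilde U$ solves (5.6).

*Step 3: Proof of (i).* Let $Q$ be bounded on each $[0,\tau_k]$, where $P[\tau_k=T]\to1$. By Lemma 5.3(i), the utility processes of the bounded strategies $Q1_{[0,\tau_k]}$ are consistent on the intervals $[0,\tau_k]$. They define a utility process for $Q$ on $[0,T]$. The same lemma gives uniqueness on every interval $[0,\tau]$. The local martingale property follows from Proposition 2.1(ii), and $U_t=\Phi_t(\theta_t,Q_t)$ from (5.1) and (5.7).

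*Step 4: Proof of (ii).* By localization and Lemma 5.3(i), we may assume that all $Q^n$ are bounded by $b$. Dominated convergence gives $Q^n\to Q$ in $L^2(\lambda)$, and Lemma 5.3(ii) gives $\tilde U^n\to\tilde U$ in ucp. Hence $U^n\to U$ and $Z^n\to Z$ in ucp.

The function $x(\cdot)$ is Lipschitz. Applying (5.4) with $\mu=\nu_t$ and $q=q'=0$, we get $|\Gamma_t^n-\Gamma_t|\le C|Z_t^n-Z_t|$. The assertion on $X^n$ follows in the same way from (5.9).

*Step 5: Proof of (iii).* It suffices to consider subsequences along which $Q^n\to Q$ a.s. uniformly. Along such a subsequence, $Q$ and $\sup_n|Q^n|$ are adapted, left-continuous with right limits, and start at zero. Both are therefore predictable and locally bounded, and (ii) applies. $\square$

## 6. Appendix

We prove the statements of Section 3, Lemma 5.1, Proposition 2.1 and Remark 2.4, in this order.

*Proof of Lemma 3.1.* Put $\epsilon:=2^{-dk}$ and $s^I:=\max(p^I,p_-^I)+\epsilon$, so that $\sum_Is^I\le3$. Define
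$$V^k:=3\sum_{I\in\mathcal P_k}\int\frac{d[p^I]}{s^I}.$$
Write $d[p^I,p^{I'}]=c^{II'}dR$, where $R=\sum_I[p^I]$ and the matrix $c$ is positive semidefinite. By the Cauchy–Schwarz inequality,
$$\sum_{I,I'}\varphi^I\varphi^{I'}c^{II'}\le\max_I|\varphi^I|^2\Big(\sum_I\sqrt{c^{II}}\Big)^2\le3\max_I|\varphi^I|^2\sum_I\frac{c^{II}}{s^I}.$$
This is the asserted inequality between brackets.

Next, let $F(p):=(p+\epsilon)\log(p+\epsilon)$. On the segment between $p_{t-}^I$ and $p_t^I$, one has $F''\ge1/s_t^I$. Itô's formula therefore gives
$$F(p_T^I)-F(p_0^I)\ge\int_0^TF'(p_-^I)\,dp^I+\frac12\int_0^T\frac{d[p^I]}{s^I},$$
where the first integral has mean zero. The $1/\epsilon$ numbers $p^I+\epsilon$ add up to $2$. Hence $\sum_IF(p^I)$ lies between $2\log(2\epsilon)$ and $2\log2$. Summing over $I$ and taking expectations, we obtain $E[V_T^k]/6\le2\log(1/\epsilon)$. $\square$

*Proof of Proposition 3.2.*

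*Step 1: Construction.* Put
$$N^k(\alpha):=\sum_{I\in\mathcal P_k}\int g(\alpha_s,z_I)\,dp_s^I,$$
so that $N^0=0$. The martingale $p^I$ is the sum of the martingales of the subcubes of $I$. Thus $N^k-N^{k-1}$ is an integral with respect to $(p^I)_{I\in\mathcal P_k}$, with integrands bounded by $\sqrt d\,2^{-k}\operatorname{Lip}(g(\alpha_t))$. By Lemma 3.1,
$$d[N^k(\alpha)-N^{k-1}(\alpha)]\le C4^{-k}\operatorname{Lip}(g(\alpha_t))^2\,dV^k.$$
As $\sum_k2^{-k}\sqrt k<\infty$, the martingales $N^k(\alpha)$ converge in $\mathcal H^2$ to a limit $N(\alpha)$. The Cauchy–Schwarz inequality for brackets, with weights $2^{-k}$, gives for $n\ge0$
$$d[N(\alpha)-N^n(\alpha)]\le2^{-n}\sum_{k>n}2^k\,d[N^k(\alpha)-N^{k-1}(\alpha)]\le C2^{-n}\operatorname{Lip}(g(\alpha_t))^2\,dA. \tag{6.1}$$
The case $n=0$ is (i).

*Step 2: Proof of (ii).* Let $\omega_k$ be the smallest constant such that
$$|g(\alpha,z)-g(\alpha',z)-g(\alpha,z')+g(\alpha',z')|\le\omega_k|\alpha-\alpha'|$$
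whenever $|z-z'|\le\sqrt d\,2^{-k}$. The sequence $(\omega_k)$ is bounded. If $\partial_\alpha g$ is continuous, and hence uniformly continuous, then $\omega_k\to0$.

Take $k:=\lceil\sqrt n\,\rceil\le n$ and decompose
$$N=N^k+(N^n-N^k)+(N-N^n).$$
Evaluate each part at $\alpha$ and $\alpha'$ and subtract. The first difference is a level-$k$ integral with integrands bounded by $C|\alpha-\alpha'|$. The second is a level-$n$ integral with integrands bounded by $\omega_k|\alpha-\alpha'|$. The third is controlled by (6.1). By Lemma 3.1, (3.1) therefore holds with
$$B^n:=C\big(V^k+\omega_k^2V^n+A\big).$$
We have $dB^n\le C_n\,dA$ and $E[B_T^n]\le C(\sqrt n+\omega_k^2n)$, which proves (ii).

*Step 3: Proof of (iii) and (iv).* By (3.1),
$$E[N(\alpha^j)-N(\alpha)]_T\le C_n\int|\alpha^j-\alpha|^2\,d\lambda+2^{-n}E[B_T^n].$$
Letting first $j$ and then $n$ tend to infinity gives (iii).

For constant $\alpha$, the step functions with values $g(\alpha,z_I)$ converge uniformly to $g(\alpha)$. Hence $N(\alpha)=\nu(g(\alpha))-\nu_0(g(\alpha))$. If $\alpha=\alpha'$ on a predictable set $\Lambda$, then $\int1_\Lambda\,dN(\alpha)=\int1_\Lambda\,dN(\alpha')$, because this holds for each $N^k$. This yields the first and the last assertion of (iv).

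The formula for simple processes and (3.2) are now clear when $\alpha$ has finitely many values. They extend to the general case by uniform approximation of $\alpha$, using (iii) and Doob's inequality. $\square$

*Proof of Proposition 3.3.* Let $Y:=2^{-n}+|\Delta|^2$. By Itô's formula and the concavity of the logarithm,
$$0\le\log\frac{Y_t}{Y_0}\le\int_0^t\frac{dY}{Y_-}=\int_0^t\frac{2\Delta_-}{Y_-}\cdot d\Delta+\int_0^t\frac{d[\Delta]}{Y_-}.$$
The first integral on the right is a martingale, since its integrand is bounded. For $t\le\sigma$, the second one is at most $B_T+2^n\int_0^\sigma R^2\,dB$.

Take expectations at $\tau:=\inf\{t:|\Delta_t|>\eta\}\wedge\sigma$. On the event $\{\sup_{t\le\sigma}|\Delta_t|>\eta\}$, we have $Y_\tau/Y_0\ge1+2^n\eta^2$, and the assertion follows. $\square$

*Proof of Lemma 5.1.*

*Step 1: Bounds on $g$.* By (2.1), we have $1/c\le h_m'\le c$ and $u_m'/c\le-u_m\le cu_m'$. In particular,
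$$c^{-1}e^{-\ell}\le-e^{\theta^m}f^m\le c\,e^{-\ell}. \tag{6.2}$$
Write $r_m:=h_m'(\theta^m+\ell)$, $r_m^0:=h_m'(\theta^m)$ and $S:=\sum_mr_m\in[1/\kappa,cM]$. Implicit differentiation gives
$$\partial_y\ell=\frac1S,\qquad\partial_yf^m=e^{-\theta^m-\ell}\frac{r_m}S,\qquad\partial_{\theta^k}f^m=e^{-\theta^m-\ell}\,r_m\Big(\delta_{mk}+\frac{r_k^0-r_k}S\Big). \tag{6.3}$$
These derivatives are continuous. Since $\ell(\theta,0)=0$, we obtain for $\ell=\ell(\theta,y_0+q\cdot y')$ and $|q|\le b$
$$-\kappa|y_0|-\kappa b|y'|\le-\ell\le\kappa y_0^--\frac{y_0^+}{cM}+\kappa b|y'|.$$
Together with (6.2), the lower bound provides
$$g_0(\chi(y)):=\frac{e^{-\kappa|y_0|-\kappa b|y'|}}{c\,G(y)},$$
extended by zero to the boundary. As $\gamma>\kappa$, the upper bound gives $e^{-\ell}/G(y)\le e^{-\epsilon|y|}$ for some $\epsilon>0$ that does not depend on $(\theta,q)$.

The function $\log G$ is Lipschitz, and the derivative of $\chi^{-1}$ at $\chi(y)$ is bounded by $(1+|y|)^2$. By (6.2) and (6.3), the function $g^m$, its derivatives in $(\theta,q)$, and its a.e. defined gradient in the $K$-variable are therefore bounded at $\chi(y)$ by
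$$Ce^{-\theta^m}(1+|y|)^2e^{-\epsilon|y|}.$$
This bound tends to zero at the boundary of $K$. We obtain (5.2), the continuity of $\partial_{(\theta,q)}g$, and $|\partial_qZ_\mu|\le C/\mu(g_0)$. Estimate (5.3) follows from (5.2).

*Step 2: Invertibility.* Fix $(\theta,q)$. Let $E^*$ denote the mean with respect to the probability measure on the interior of $K$ that is proportional to $(e^{-\ell}/G)\,d\mu$. For $\eta\in\mathbb R^M$, put $\bar\eta:=\sum_mr_m\eta^m/S$ and
$$\zeta^m:=E^*\Big[r_m(\eta^m-\bar\eta)+\frac{r_m}S\,r^0\cdot\eta\Big].$$
By (6.2) and (6.3), the $m$th component of $(\partial_\theta Z_\mu)\eta$ is $\zeta^m$ times a factor in $[1/c,c]$. Moreover,
$$\sum_m\zeta^m=r^0\cdot\eta,\qquad\eta\cdot\zeta=E^*\Big[\sum_mr_m(\eta^m-\bar\eta)^2\Big]+E^*[\bar\eta]\;r^0\cdot\eta.$$
Decompose $\eta=\eta^\perp+s\mathbf 1$ with $\eta^\perp$ orthogonal to $\mathbf 1$. The two identities and $|\bar\eta|\le|\eta|$ imply
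$$\frac{|\eta^\perp|^2}c\le(1+\sqrt M)\,|\eta||\zeta|,\qquad\frac{M|s|}c\le\sqrt M\,|\zeta|+c\sqrt M\,|\eta^\perp|.$$
Hence $|\eta|^2\le C(|\eta||\zeta|+|\zeta|^2)$, and so $|\eta|\le C|\zeta|$.

Thus, $\partial_\theta Z_\mu$ is invertible, and its inverse is bounded by a constant depending only on $c$ and $M$. By (5.3), the map $Z_\mu(\cdot,q)$ is proper. Hadamard's theorem states that a proper local $C^1$ diffeomorphism of $\mathbb R^M$ is a global one. The inverse of $Z_\mu(\cdot,q)$ therefore exists and is Lipschitz with the same constant. Together with the bound on $\partial_qZ_\mu$, this proves (5.4). $\square$

*Proof of Proposition 2.1.* For $|q|\le b$, take (5.1) as the version of $\Phi$. Weak convergence of probability measures is uniform on compact subsets of $C(K)$, which gives the path regularity. It follows that the versions for different $b$ agree up to evanescence. By optional sampling, $\nu_\tau$ is a regular conditional distribution given $\mathcal F_\tau$. The remaining assertion of (i) follows from Lemma 5.1 and $\rho_*>0$.

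For finitely valued $\alpha$, integration by parts in (5.1) and Proposition 3.2(iv) give (5.5). For bounded $\alpha$, we take (5.5) as the definition. Its right-hand side is a local $P$-martingale, because $N(\alpha)$ is a $\tilde P$-martingale. It is ucp-continuous under bounded pointwise convergence of $\alpha$, by Proposition 3.2(iii) and dominated convergence for stochastic integrals.

Every bounded predictable process is a uniform limit of finitely valued ones. The extension is therefore unique and independent of $b$. By the last assertion of Proposition 3.2(iv), the construction extends to locally bounded $\alpha$ by stopping. $\square$

*Proof of Remark 2.4.* Write $dw=\eta\,dW$. The process $\tilde W:=W-\int(\eta/w)\,dt$ is a $\tilde P$-Brownian motion with the representation property. Hence $dp^I=\sigma^I\,d\tilde W$ and $dV^k=v^k\,dt$ for suitable processes $\sigma^I$ and $v^k$.

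Put $\tilde H^k(\alpha):=\sum_{I\in\mathcal P_k}g(\alpha,z_I)\sigma^I$. For compact $D$, the Cauchy–Schwarz estimate from Lemma 3.1 gives, $P\otimes dt$-a.e.,
$$\sum_k\sup_{\alpha\in D}|\tilde H^k(\alpha)-\tilde H^{k-1}(\alpha)|\le C_D\sum_k2^{-k}\sqrt{v^k}\le C_D\Big(\frac{dA}{dt}\Big)^{1/2}.$$
So $\tilde H^k$ converges locally uniformly to a continuous field $\tilde H$, and $d\nu(g(\alpha))=\tilde H(\alpha)\,d\tilde W$. By the product rule, $d\Phi(\alpha)=H(\alpha)\,dW$ with
$$H(\alpha):=w\tilde H(\alpha)+\nu(g(\alpha))\,\eta.$$
This field is continuous and satisfies $\int_0^T\sup_D|H_t|^2\,dt<\infty$ a.s. Therefore, $\int H_s(\alpha_s)\,dW_s$ has the continuity property in Proposition 2.1(ii), and it coincides with $\int\Phi(ds,\alpha_s)$.

Finally, let $F_t(v,x,q)$ be the field of aggregate utilities of [3]. By the envelope theorem, $\Phi_t(\theta,q)=\partial_vF_t(v,x(\theta),q)$ whenever $v$ is proportional to $(e^{\theta^m})_m$. Thus, $H_t(\Theta_t(u,q),q)$ is the coefficient of equation (10) in [3]. $\square$
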